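\documentclass[12pt]{article}
\usepackage[letterpaper, total={7in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\mass}{\mathrm{mass}}

\title{The number of maximal intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(n,k)$ be the number of maximal intersecting families of $k$-subsets of $[n]$. Balogh, Das, Delcourt, Liu and Sharifzadeh gave a general upper bound on $M(n,k)$, and Nagy and Patk\'os found the order of magnitude of its logarithm for fixed $k$. We prove that
\[
\log M(n,k)=\left(\frac18+o(1)\right)\binom{2k}{k}\log (n-2k)
\]
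whenever $k$ and $n-2k$ tend to infinity, at any relative rate. We also show that $\log M(n,k)$ has order $\binom{2k}{k}\log(n-2k+2)$ for all $n\geq 2k$. The proof combines a graph container algorithm, in which degrees are replaced by probabilities in a random order, with an analogue of the Hujter--Tuza bound for thin subgraphs of Kneser graphs.
\end{abstract}

\section{Introduction}

A family $F\subseteq\binom{[n]}{k}$ is \emph{intersecting} if no two of its members are disjoint. It is \emph{maximal} if no $k$-set can be added without destroying this property. The \emph{Kneser graph} $KG(n,k)$ has vertex set $\binom{[n]}{k}$, with disjoint sets adjacent. Its maximal independent sets are the maximal intersecting families, and we write $M(n,k)$ for their number. Logarithms are to base $2$.

The enumeration of all intersecting families is well understood. After a series of papers~\cite{BDDLS,FK,BDLST,BGLW}, Yang~\cite{Yang} proved that almost all of them are trivial when $n\geq 2k+3$ and $k\to\infty$, and Li~\cite{Li} treated the cases $n=2k+1$ and $n=2k+2$. The first paper in this series rests on a bound for the number of maximal families, derived from the set-pair inequality of Bollob\'as~\cite{Bol}.

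\begin{thm}[Balogh--Das--Delcourt--Liu--Sharifzadeh~\cite{BDDLS}]\label{thm:BDDLS}
\[
M(n,k)\leq \sum_{i\leq \binom{2k-1}{k-1}}\binom{\binom nk}{i}\leq \binom nk^{\binom{2k-1}{k-1}}.
\]
\end{thm}

For fixed $k$, Nagy and Patk\'os removed a factor of order $k$ from the exponent.

\begin{thm}[Nagy--Patk\'os~\cite{NP}]\label{thm:NP}
For every fixed $k$ and $n\to\infty$, we have $M(n,k)=n^{\Theta\left(\binom{2k}{k}\right)}$, with absolute implied constants.
\end{thm}

Their constants are $1/8$ from below and about $1$ from above. Their argument bounds the number of points needed to generate a family. As this number can be exponential in $k$, the argument gives nothing when $n$ is polynomial in $k$. For $n=3k$, for example, Theorem~\ref{thm:BDDLS} gives $\log M(n,k)=O\big(k\binom{2k}{k}\big)$, while the standard construction gives only $\Omega\big(\binom{2k}{k}\log k\big)$.

At the other end of the range, $KG(2k,k)$ is a perfect matching, so $\log M(2k,k)=\frac12\binom{2k}{k}$. The bound of Ilinca and Kahn~\cite{IK} for regular triangle-free graphs gives $\log M(2k+1,k)=(\frac12+o(1))\binom{2k}{k}$. The bipartite double cover of $KG(2k+1,k)$ consists of the middle two layers of the Boolean lattice, and its maximal independent sets were counted asymptotically by Balogh, Chen and Garcia~\cite{BCG}.

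Our main result gives the asymptotics of $\log M(n,k)$.

\begin{thm}\label{thm:main}
If $k\to\infty$ and $n-2k\to\infty$, then
\[
\log M(n,k)=\left(\frac18+o(1)\right)\binom{2k}{k}\log(n-2k).
\]
\end{thm}

Neither hypothesis can be dropped, as the cases $k=1$ and $n=2k+1$ show. Without any hypothesis we obtain the order of magnitude.

\begin{thm}\label{thm:order}
For all $n\geq 2k\geq 2$,
\[
\frac18\binom{2k}{k}\log(n-2k+2)\leq \log M(n,k)\leq 48\binom{2k}{k}\log(n-2k+2).
\]
\end{thm}

We follow the strategy of Balogh, Chen and Garcia~\cite{BCG}, which builds on~\cite{IK} and on the work of Kahn and Park~\cite{KP}. One runs the graph container algorithm~\cite{KW} with decreasing thresholds until the undecided vertices nearly form an induced matching. One then counts the maximal independent sets among those vertices by an extremal bound that matches the construction. In~\cite{BCG} this bound is the theorem of Hujter and Tuza~\cite{HT}, together with its stability version.

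Both steps have to change in a Kneser graph. An induced matching has at most $\binom{2k}{k}$ vertices however large $n$ is, so the size of a container no longer measures progress. We measure progress with the random order used to prove Bollob\'as's inequality (see Katona~\cite{Kat}). Moreover, the families in the construction do not come from a single induced matching, so we replace the Hujter--Tuza bound by Theorem~\ref{thm:thin} below. Its proof uses sunflowers~\cite{ER} and pays for each choice of a point with a set of $2$-colorings of $[n]$. Colorings were used in this way for set pairs by Tuza~\cite{Tuza87}, and related weights count the relevant variables of Boolean functions in~\cite{CHS,Wel}.

Section~\ref{sec:tools} collects our tools and states the two intermediate theorems. Section~\ref{sec:lower} gives the lower bound. In Section~\ref{sec:containers} we construct the containers and prove Theorem~\ref{thm:order}. Section~\ref{sec:blocks} describes the structure of a container, and Section~\ref{sec:upper} completes the proof of Theorem~\ref{thm:main}.

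\section{Tools}\label{sec:tools}

Throughout the paper,
\[
N:=\binom{2k}{k},\qquad r:=n-2k,\qquad L:=\log(r+2).
\]
Both bounds in Theorem~\ref{thm:order} hold when $r=0$, so we assume $r\geq1$. The letters $x,y,z$ denote $k$-sets. We identify $Z\subseteq\binom{[n]}{k}$ with the subgraph of $KG(n,k)$ that it induces, and $\mis(Z)$ is the number of its maximal independent sets. Let $\Gamma_Z(x):=\{y\in Z: x\cap y=\emptyset\}$.

Let $F$ be a maximal independent set of $Z$. We may delete from $Z$ a vertex outside $F$, or a vertex of $F$ together with its neighbors. In both cases, what remains of $F$ is a maximal independent set of what remains of $Z$. In particular, once no edge remains, all remaining vertices belong to $F$.

Give the points $i\in[n]$ independent uniform \emph{times} $\xi_i\in[0,1]$. For $U\subseteq[n]$, let $\alpha(U)$ be the largest and $\beta(U)$ the smallest time in $U$. Write $U<W$ if $\alpha(U)<\beta(W)$. For disjoint $U,W$ this event has probability $1/\binom{|U|+|W|}{|U|}$.

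\begin{defi}
The \emph{weight} of $x$ in $Z$ is
\[
w_Z(x):=N\cdot\PP(x<y\text{ for some }y\in Z).
\]
The family $Z$ is \emph{$K$-thin} if $w_Z(x)\leq K$ for every $x\in Z$.
\end{defi}

A vertex of degree one has weight $1$, and a $1$-thin family is an induced matching together with isolated vertices. The container algorithm will give the following.

\begin{thm}\label{thm:containers}
For every integer $h\geq0$ there is a collection $\mathcal Z$ of pairs $(F_0,Z)$ with
\[
\log|\mathcal Z|\leq 24(h+2)2^{-h}NL
\]
and the following properties. In each pair, $w_Z(x)<2^h$ for all $x\in Z$. Every maximal intersecting family is the union of $F_0$ and a maximal independent set of $Z$ for some $(F_0,Z)\in\mathcal Z$.
\end{thm}

Inside a container we will use the next bound.

\begin{thm}\label{thm:thin}
For all $K\geq1$ and $\varepsilon>0$ there are $k_0$ and $C$ such that, for all $k\geq k_0$ and $r\geq1$, every $K$-thin family $Z$ satisfies
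\[
\log\mis(Z)\leq\left(\frac18+\varepsilon\right)N\log r+CN.
\]
\end{thm}

We rely on two classical results.

\begin{thm}[Frankl~\cite{Fra}, Kalai~\cite{Kal}]\label{thm:skew}
If $x_1,y_1,\ldots,x_m,y_m$ are $k$-sets with $x_i\cap y_i=\emptyset$ for all $i$ and $x_i\cap y_j\neq\emptyset$ for all $i<j$, then $m\leq N$.
\end{thm}

\begin{thm}[Lov\'asz~\cite{Lov}]\label{thm:lovasz}
Let $\mathcal R$ be a family of $\binom{\rho}{r}$ sets of size $r$, where $\rho\geq r$ is real. For $0\leq i\leq r$, the family $\partial_i\mathcal R$ of $i$-sets contained in a member of $\mathcal R$ has size at least $\binom{\rho}{i}$.
\end{thm}

\subsection{Random order tools}

The first lemma bounds the number of vertices that the container algorithm can select at a given weight.

\begin{lemma}\label{lem:heavy}
Let $\theta>0$, let $Z_1\supseteq\cdots\supseteq Z_m$, and let $x_1,\ldots,x_m$ be $k$-sets such that every member of $Z_{i+1}$ meets $x_i$. If $w_{Z_i}(x_i)\geq\theta$ and $w_{Z_1}(x_i)\leq2\theta$ for all $i$, then $m\leq 3N/\theta$.
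\end{lemma}

\begin{proof}
For a family $Z$ put $\tau_Z:=\max_{y\in Z}\beta(y)$, with $\tau_\emptyset:=0$. For $s\geq0$, the event $\alpha(x)<e^{-s}\tau_Z$ is unchanged if $Z$ is replaced by $\Gamma_Z(x)$. The variable $\tau_{\Gamma_Z(x)}$ is independent of $\alpha(x)$, and $\PP(\alpha(x)<u)=u^k$ for $u\in[0,1]$. Hence
\begin{equation}\label{eq:scaling}
\PP\big(\alpha(x)<e^{-s}\tau_Z\big)=e^{-ks}\,w_Z(x)/N.
\end{equation}

Let $J_i$ be the possibly empty interval $(\ln\alpha(x_i),\ln\tau_{Z_i})$. These intervals are pairwise disjoint, because $\tau_{Z_{i+1}}\leq\alpha(x_i)$. Integrating~\eqref{eq:scaling} over $s$ shows that $J_i$ has expected length $w_{Z_i}(x_i)/(kN)\geq\theta/(kN)$.

Set $\ell:=(\ln4)/k$. By~\eqref{eq:scaling} again, the part of $J_i$ below $\ln\tau_{Z_1}-\ell$ has expected length at most
\[
e^{-k\ell}\,\frac{w_{Z_1}(x_i)}{kN}\leq\frac{\theta}{2kN}.
\]
The remaining parts of $J_1,\ldots,J_m$ lie in one interval of length $\ell$. Thus $m\theta/(2kN)\leq(\ln4)/k$, which gives the bound.
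\end{proof}

The second lemma shows that weight controls degree.

\begin{lemma}\label{lem:degree}
We have $|\Gamma_Z(x)|\leq w_Z(x)^{3L}$ for all $x$ and $Z$.
\end{lemma}

\begin{proof}
We may assume $\Gamma_Z(x)\neq\emptyset$. Let $\mathcal R:=\{[n]\setminus(x\cup y):y\in\Gamma_Z(x)\}$, a family of $r$-sets, and write $|\mathcal R|=\binom{\rho}{r}$ with $\rho\geq r$. Let $I$ be the set of points outside $x$ whose time is less than $\alpha(x)$. The probability that $I$ equals a given $i$-subset of $[n]\setminus x$ depends only on $i$; call it $q_i$. For $y\in\Gamma_Z(x)$, we have $x<y$ exactly when $I\subseteq[n]\setminus(x\cup y)$. By Theorem~\ref{thm:lovasz},
\[
w_Z(x)=N\sum_{i=0}^r q_i|\partial_i\mathcal R|\geq N\sum_{i=0}^rq_i\binom{\rho}{i}\geq\sum_{i=0}^rNq_i\binom ri\left(\frac\rho r\right)^i.
\]
The numbers $Nq_i\binom ri$ form the distribution of $|I|$ conditioned on $x<y$, for any one neighbor $y$. Its mean is $rk/(2k+1)\geq r/3$, so Jensen's inequality gives $w_Z(x)\geq(\rho/r)^{r/3}$. Finally, by Bernoulli's inequality and $\sum_{i\leq r}1/i\leq L$,
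\[
\binom\rho r=\prod_{i=1}^r\left(1+\frac{\rho-r}{i}\right)\leq\prod_{i=1}^r\left(\frac\rho r\right)^{r/i}\leq w_Z(x)^{3L}.\qedhere
\]
\end{proof}

\subsection{Random coloring tools}

Color each point of $[n]$ red or blue, uniformly and independently. A set is called red or blue if all its points have that color. For a family $\mathcal S$ of sets, put
\[
\nu(\mathcal S):=2^k\cdot\PP(\text{some member of }\mathcal S\text{ is blue}).
\]

\begin{lemma}\label{lem:union}
Let $S_1,\ldots,S_j$ be distinct sets of size $k-t$. Then $\nu(\{S_1,\ldots,S_j\})\geq2^t(2-2^{1-j})$. If $j\geq2$ and $\delta:=|S_2\setminus S_1|$, then $\nu(\{S_1,S_2\})=2^t(2-2^{-\delta})$.
\end{lemma}

\begin{proof}
The second statement is inclusion--exclusion. We prove the first for all $t$ by induction on $j$, the case $j=1$ being clear. Take a point $u$ that lies in exactly $i$ of the sets, where $1\leq i<j$. If $u$ is red, apply induction to the $j-i$ sets that avoid it. If $u$ is blue, apply induction to the other $i$ sets with $u$ removed. This gives
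\[
2^{-t}\nu(\{S_1,\ldots,S_j\})\geq(1-2^{i-j})+(2-2^{1-i}).
\]
The right-hand side equals $2-2^{1-j}$ when $i=1$, and is at least $2$ when $i\geq2$.
\end{proof}

\subsection{Small transversals}

The following is a crude bound of the kind studied by Tuza~\cite{Tuza85}. We include a proof, since we need the particular numbers.

\begin{lemma}\label{lem:points}
Let $T\in\{1,2,3\}$. Suppose that for each $v$ in a set $V$ we have sets $A_v,B_v$ of size at most $T$ with $A_v\cap B_v=\{v\}$, and that $A_u\cap B_v\neq\emptyset$ for all $u,v\in V$. Then $|V|\leq4^{T-1}$.
\end{lemma}

\begin{proof}
The case $T=1$ is clear. Let $T\in\{2,3\}$, and assume the lemma for $T-1$.

\smallskip\noindent\textbf{Case 1:} All the sets $A_v,B_v$ pairwise intersect.

Let $B$ be one of them. For $v\in V\setminus B$, the sets $A_v$ and $B_v$ meet $B$ in different points. In this case we may interchange $A_v$ and $B_v$ for individual $v$. So $V\setminus B$ splits into at most $\binom T2$ classes, in each of which $b\in A_v$ and $b'\in B_v$ for fixed $b,b'\in B$. Within a class $b\notin B_v$ and $b'\notin A_v$, so the sets $A_v\setminus\{b\}$ and $B_v\setminus\{b'\}$ satisfy the hypothesis for $T-1$. Hence $|V|\leq T+\binom T24^{T-2}$, which is $3$ for $T=2$ and $15$ for $T=3$.

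\smallskip\noindent\textbf{Case 2:} Two of the sets are disjoint.

By symmetry, they are two of the sets $B_v$. Call them $B$ and $B'$, and put $H:=B\cup B'$. If $T=2$, then every $A_v$ lies in $H$, so $|V|\leq4$.

Let $T=3$ and $V':=V\setminus H$, and assume $V'\neq\emptyset$. For $v\in V'$ we have $A_v=\{v,b,b'\}$ with $b\in B$ and $b'\in B'$. Call $\{b,b'\}$ the label of $v$. If the label of $u$ avoids $B_v$, then $u\in B_v$. In particular, all points with the same label as $v$ lie in $B_v\setminus H$.

Choose $v\in V'$ maximizing $i:=|B_v\setminus H|$. Then each label is used at most $i$ times. If $i=1$, then $|V'|\leq9$. If $i=2$, then at most three labels meet $B_v$, so $|V'|\leq3\cdot2+2$. If $i=3$, then $V'\subseteq B_v$. In every case $|V|\leq6+9$.
\end{proof}

\begin{cor}\label{cor:transversals}
Let $T\in\{2,3\}$, let $R$ be a set, and let $\mathcal H$ range over all families of subsets of $R$ of size at most $T$. There are $O\big((|R|+1)^{4^{T-1}}\big)$ possibilities for the family of $T$-subsets of $R$ that meet every member of $\mathcal H$.
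\end{cor}

\begin{proof}
This family is determined by the inclusion-minimal transversals of $\mathcal H$ of size at most $T$. For each point $v$ of such a transversal $A$, some $B\in\mathcal H$ has $A\cap B=\{v\}$. By Lemma~\ref{lem:points}, these transversals all lie in one set of at most $4^{T-1}$ points.
\end{proof}

\section{Lower bound}\label{sec:lower}

The construction goes back to Erd\H{o}s and Lov\'asz~\cite{EL}. Constructions of this type also give the lower bounds in~\cite{BDDLS,NP}.

\begin{prop}\label{prop:lower}
For all $n\geq2k\geq2$ we have $\log M(n,k)\geq NL/8$.
\end{prop}

\begin{proof}
This is clear for $k=1$, so let $k\geq2$. For each unordered partition $\{P,P'\}$ of $[2k-2]$ into two sets of size $k-1$, choose one of the $r+2$ points $u>2k-2$, and take the sets $P\cup\{u\}$ and $P'\cup\{u\}$. The resulting family is intersecting, since halves of different partitions meet. Extend it to a maximal family.

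Different choices give different maximal families, because $P\cup\{u\}$ and $P'\cup\{u'\}$ are disjoint for $u\neq u'$. The number of partitions is $\frac12\binom{2k-2}{k-1}\geq N/8$.
\end{proof}

\section{Every maximal family has a thin container}\label{sec:containers}

\begin{proof}[Proof of Theorem~\ref{thm:containers}]
Fix a linear order on $\binom{[n]}{k}$. Given a maximal intersecting family $F$, start with $Z:=\binom{[n]}{k}$ and $F_0:=\emptyset$. For $i=\lfloor\log N\rfloor,\lfloor\log N\rfloor-1,\ldots,h$, run the following stage.

\smallskip\noindent\textbf{Stage $i$.} While some $x\in Z$ has $w_Z(x)\geq2^i$, query the first such $x$.
\begin{itemize}
\itemsep-0.2em
\item[(i)] If $x\in F$, add $x$ to $F_0$ and delete $x$ and $\Gamma_Z(x)$ from $Z$.
\item[(ii)] If $x\notin F$, delete $x$ from $Z$.
\end{itemize}

Weights are at most $N$ and never increase. So all members of $Z$ have weight less than $2^{i+1}$ when Stage $i$ begins, and the final pair $(F_0,Z)$ has the required properties. It remains to count the possible sequences of answers.

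By Lemma~\ref{lem:heavy}, answer (i) occurs at most $q:=3N/2^i$ times in Stage $i$. To bound the total number of queries in the stage, consider $Z$ at its beginning. Greedily choose adjacent pairs $x_1y_1,x_2y_2,\ldots$ in $Z$ such that each $y_j$ is adjacent to none of $x_1,\ldots,x_{j-1}$. By Theorem~\ref{thm:skew} this stops after at most $N$ steps. Every non-isolated vertex is then a neighbor of some $x_j$. By Lemma~\ref{lem:degree}, there are at most $\ell:=N2^{3L(i+1)}$ non-isolated vertices, and hence at most $\ell$ queries.

The answers in Stage $i$, padded with zeros, form a binary string of length $\lfloor\ell\rfloor$ with at most $q\leq\ell$ ones. The logarithm of the number of such strings is at most
\[
q\log\frac{e\ell}{q}\leq\frac{3N}{2^i}\big(i+3L(i+1)\big)\leq12(i+1)2^{-i}NL.
\]
The theorem follows from $\sum_{i\geq h}(i+1)2^{-i}=(h+2)2^{1-h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
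The lower bound is Proposition~\ref{prop:lower}. For the upper bound, take $h=0$ in Theorem~\ref{thm:containers}. A non-isolated vertex has weight at least $1$, so each $Z$ has no edges and $\mis(Z)=1$.
\end{proof}

\section{A thin family is covered by few blocks}\label{sec:blocks}

In this section $K\geq1$ is a fixed integer, $Z$ is $K$-thin and $k$ is large. All estimates are uniform in $n$ and $Z$.

\subsection{A packing inequality}

An \emph{arc} is an ordered pair $(x,y)$ of adjacent members of $Z$, and a \emph{piece} is a nonempty set $P$ of arcs. The \emph{region} of $P$ is the set of colorings in which $x$ is red and $y$ is blue for some $(x,y)\in P$. Let $\mass(P)$ be $4^k$ times the probability of this region. Thus $\mass(P)\geq1$.

Pieces with disjoint regions trivially have total mass at most $4^k$. In a thin family this improves by a factor of order $\sqrt k$.

\begin{lemma}\label{lem:packing}
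Fix $Q$. If $P_1,\ldots,P_m$ are pieces with at most $Q$ arcs each and with pairwise disjoint regions, then $\sum_i\mass(P_i)\leq(1+o(1))N$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $\sigma:=\min_{z\in Z}\alpha(z)$ and $\tau:=\max_{z\in Z}\beta(z)$. For an arc $(x,y)$, let $G(x,y)$ be the event $\sigma=\alpha(x)<\beta(y)=\tau$. We first show that
\begin{equation}\label{eq:tight}
\PP\big(x<y\text{ and not }G(x,y)\big)\leq\frac{2K}{kN}.
\end{equation}

Consider an order of $[n]$ in which $x<y$ and $\beta(z)>\beta(y)$ for some $z\in Z$. Let $u$ be the first point of $y$. For any $a\in x$, interchanging $u$ and $a$ produces an order in which $x<z$. In the new order, $a$ is the last point of $x$, and $u$ is the only point of $y$ before it. So the new order determines both $a$ and the old order. Therefore
\[
k\cdot\PP(x<y\text{ and }\tau>\beta(y))\leq w_Z(x)/N\leq K/N.
\]
Reversing time gives the same bound for the event that $x<y$ and $\sigma<\alpha(x)$. This proves~\eqref{eq:tight}.

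For a piece $P$, let $G(P)$ be the union of the events $G(x,y)$ over its arcs. If $G(P_i)$ holds, color red exactly the points with time below $(\sigma+\tau)/2$. This coloring lies in the region of $P_i$, so the events $G(P_i)$ are pairwise disjoint. Since every mass is at least $1$, it now suffices to show that
\begin{equation}\label{eq:compare}
N\cdot\PP(G(P))=\mass(P)+o(1)\qquad\text{whenever }|P|\leq Q.
\end{equation}

Let $P'\subseteq P$ be nonempty. Let $U$ be the union of the first entries of its arcs, and $W$ the union of the second entries. Then
\[
\bigcap_{(x,y)\in P'}G(x,y)\subseteq\{U<W\}\subseteq\bigcap_{(x,y)\in P'}\{x<y\}.
\]
By~\eqref{eq:tight}, the probabilities of these three events differ by $o(1/N)$. If $U$ meets $W$, then $U<W$ is impossible, and so is a coloring with $U$ red and $W$ blue. Otherwise, write $|U|=k+i$ and $|W|=k+j$. Then
\[
N\cdot\PP(U<W)=\binom{2k}{k}\Big/\binom{2k+i+j}{k+i}=2^{-i-j}+o(1).
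\]
This holds uniformly in $i,j\geq0$: it is clear for bounded $i+j$, and the ratio is at most $(2/3)^{\min\{\max\{i,j\},k\}}$. Since $2^{-i-j}=4^k\,\PP(U\text{ red, }W\text{ blue})$, inclusion--exclusion gives~\eqref{eq:compare}.
\end{proof}

\subsection{Blocks}

\begin{defi}
A \emph{block} is a pair $(S,S')$ of disjoint subsets of $[n]$ of size at most $k$. Its \emph{sides} in $Z$ are
\[
X:=\{x\in Z:S\subseteq x,\ x\cap S'=\emptyset\},\qquad Y:=\{y\in Z:S'\subseteq y,\ y\cap S=\emptyset\}.
\]
The side $X$ has \emph{core} $S$, \emph{opposite core} $S'$ and \emph{defect} $k-|S|$. The \emph{petal} of $x\in X$ is $x\setminus S$. The same terms apply to $Y$, with $S$ and $S'$ interchanged. The block \emph{covers} the edges between $X$ and $Y$.
\end{defi}

\begin{lemma}\label{lem:blocks}
There are $D\geq3$ and $C_0$, depending only on $K$, such that for large $k$ the edges of $Z$ are covered by at most $C_0N$ blocks with both defects at most $D$.
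\end{lemma}

\begin{proof}
Choose $D\geq3$ with $(2/3)^D<1/(2K)$. We first show that for each $x\in Z$ there are at most $c:=2K^23^D$ sets of size at least $k-D$ such that every neighbor of $x$ contains one of them.

If $y,y'\in\Gamma_Z(x)$ and $|y'\setminus y|>D$, then $N\cdot\PP(x<y\cup y')\leq(2/3)^D$. If $2K$ neighbors of $x$ were pairwise this far apart, we would have
\[
w_Z(x)\geq2K-2K^2(2/3)^D>K.
\]
So there are fewer than $2K$ neighbors $y_0$ such that every neighbor $y$ has $|y_0\setminus y|\leq D$ for one of them.

Fix such a $y_0$. For a neighbor $y$ with $|y_0\setminus y|\leq D$, consider the event that $x<y$ and all points of $y_0\setminus y$ have time below $\alpha(x)$. Inserting these points into the order one at a time shows that the event has probability at least $3^{-D}/N$. On this event, the points of $y_0$ after $\alpha(x)$ are exactly those of $y\cap y_0$. So different intersections $y\cap y_0$ give disjoint events, and there are at most $K3^D$ intersections. These intersections, over all $y_0$, are the required sets.

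Now take a maximal collection of arcs with pairwise disjoint regions. By Lemma~\ref{lem:packing} it has at most $2N$ members. The region of any arc $(x,y)$ meets that of some member $(x_0,y_0)$, which means that $x\in\Gamma_Z(y_0)$ and $y\in\Gamma_Z(x_0)$. So $x$ contains one of the $c$ sets associated with $y_0$, and $y$ contains one of the $c$ sets associated with $x_0$. These two sets form a block covering $xy$, and we may take $C_0:=2c^2$.
\end{proof}

\section{Upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

We now prove Theorem~\ref{thm:thin}. We may assume that $K$ is an integer. Let $0<\eta<1/4$ be small in terms of $\varepsilon$, and let $D$ be given by Lemma~\ref{lem:blocks}. Choose integers $j$ and $m$ with
\[
2^{-j}\leq\eta,\qquad m>j^2+2D,\qquad(1-2^{-D})^{m-2D}\leq\eta/j.
\]
Implied constants in this section depend only on $K$ and $\eta$, and $k$ is large in terms of these.

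We describe a procedure that identifies a maximal independent set $F$ of $Z$ through a sequence of moves, each of which shrinks $Z$. From now on $Z$ denotes the current family, and sides of blocks are taken in it. The possible outcomes of a move are divided into at most four classes, and each class has an \emph{exponent} $e\geq0$. We will arrange the following.

\begin{itemize}
\itemsep-0.2em
\item[(A)] A class of exponent $e$ contains $O(r^e)$ outcomes.
\item[(B)] An outcome of exponent $e$ \emph{charges} pieces of total mass at least $8(1-2\eta)e$. Each piece consists of at most $2m^2$ arcs of the current family.
\item[(C)] After a piece is charged, no coloring in its region has both a red and a blue member of $Z$.
\end{itemize}

By (C), the charged pieces have pairwise disjoint regions. Lemma~\ref{lem:packing}, applied to the initial family, then bounds their total mass by $(1+o(1))N$.

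\subsection{Rich blocks and gains}

A \emph{sunflower} with core $S$ is a family of $m$ sets of size $k$ that properly contain $S$ and are pairwise disjoint outside $S$. A block is \emph{rich} if both sides are nonempty, and each side of positive defect contains a sunflower with the core of that side.

We maintain a list of rich blocks covering all edges of $Z$. Start with the blocks from Lemma~\ref{lem:blocks}. At the start and after every move, apply the following rules for as long as possible.
\begin{itemize}
\itemsep-0.2em
\item Discard a block with an empty side.
\item Suppose that a side $X$ of $(S,S')$ has positive defect and contains no sunflower with core $S$. The union of a maximal family of disjoint petals in $X$ has fewer than $Dm$ points and meets every petal. Replace the block by the blocks $(S\cup\{u\},S')$, where $u$ runs over this union. Treat the other side in the same way.
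\end{itemize}
The list still covers all edges. Each replacement lowers the sum of the defects, so only $O(N)$ blocks ever appear in the list. Here and below, ties are broken by fixed rules.

Define the \emph{gain} of $x\in Z$ by
\[
g(x):=\max\{\nu(\mathcal S):\mathcal S\subseteq\Gamma_Z(x),\ |\mathcal S|\leq jm\}.
\]
Gains never increase as $Z$ shrinks. To \emph{reveal} a non-isolated vertex $x\in F\cap Z$ is to name it, charge the piece $\{(x,y),(y,x):y\in\mathcal S\}$ for a family $\mathcal S$ attaining the maximum, and delete $x$ and $\Gamma_Z(x)$. This piece has mass $2g(x)$. It satisfies (C), because every remaining set meets $x$.

\begin{claim}\label{clm:gain}
Let $S_1,\ldots,S_i$, with $i\leq j$, be sets of size at least $k-D$. Suppose that each is the core of a sunflower in $Z$ in which at most $2D$ members meet $x$. Then
\[
g(x)\geq(1-\eta)\,\nu(\{S_1,\ldots,S_i\}).
\]
\end{claim}

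\begin{proof}
Let $\mathcal S$ consist of the members of these sunflowers that avoid $x$. Given that a particular core is blue, the probability that no member of $\mathcal S$ is blue is at most $(1-2^{-D})^{m-2D}\leq\eta/j$. Sum this error over the cores.
\end{proof}

Suppose that $x$ lies in a side of a rich block whose other side has defect $t\geq1$. Then $x$ meets at most $D$ members of the opposite sunflower, so
\begin{equation}\label{eq:gain}
g(x)\geq(1-\eta)2^t.
\end{equation}

\subsection{Cheap vertices}

A vertex $x$ in a side of defect $s$ is \emph{cheap} in that side if $g(x)\geq4s(1-2\eta)$. Cheap vertices are not isolated. For $s\geq1$ this is because their gain is positive, and for $s=0$ it is because the other side is nonempty.

\smallskip\noindent\textbf{Move 1.} Suppose that a side $X$ of a listed block contains a cheap vertex. Let $s$ be its defect, and let $U$ be the set of its cheap vertices.
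\begin{itemize}
\itemsep-0.2em
\item[(a)] If $F\cap U=\emptyset$, delete $U$. This outcome has exponent $0$.
\item[(b)] Otherwise reveal a member of $F\cap U$. These outcomes have exponent $s$.
\end{itemize}
Since $|X|\leq(r+2D)^s$, conditions (A)--(C) hold. After outcome (a), this side never contains a cheap vertex again.

\subsection{Balanced blocks}

Suppose that the list is nonempty and Move 1 is unavailable. Then no side has defect $0$. If a listed block has defects $s$ and $t$, then~\eqref{eq:gain} gives $2^t<4s$ and $2^s<4t$. Since $2^{s+1}\geq4s$ for all $s\geq1$, it follows that $s=t\in\{1,2,3\}$. We call this common value the \emph{type} of the block.

Two blocks whose sides share a vertex have the same type. Otherwise, by~\eqref{eq:gain}, the shared vertex would be cheap in the block of smaller type.

Let $(S,S')$ be the first listed block, with type $T$ and sides $X,Y$. Let $\mathcal C_Y$ be the set of opposite cores of all listed sides that share a vertex with $Y$, and define $\mathcal C_X$ in the same way. Thus $S\in\mathcal C_Y$ and $S'\in\mathcal C_X$, and all these cores have size $k-T$. Because the list covers all edges, every neighbor of a vertex of $Y$ contains a member of $\mathcal C_Y$, and likewise for $X$. Put
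\[
\Omega:=\bigcup_{S_1\in\mathcal C_Y}(S_1\setminus S)\ \cup\bigcup_{S_1'\in\mathcal C_X}(S_1'\setminus S').
\]

\begin{claim}\label{clm:omega}
The following statements hold, as do their analogues for $X$.
\begin{itemize}
\itemsep-0.2em
\item[\rm(i)] If $S_1\in\mathcal C_Y$ and the petal of $y\in Y$ avoids $S_1$, then $S_1$ is the core of a sunflower in $Z$ in which at most $2T$ members meet $y$.
\item[\rm(ii)] We have $|S_1\setminus S|<j$ for every $S_1\in\mathcal C_Y$, and $|\mathcal C_Y|<j$.
\end{itemize}
In particular, $|\Omega|\leq2j^2$.
\end{claim}

\begin{proof}
Let $S_1$ come from the block $(S_1,S_1')$, whose side with core $S_1'$ contains $y_1\in Y$. Since $S'\subseteq y_1$ avoids $S_1$, the set $y$ in (i) avoids $S_1$. Also
\[
|y\setminus S_1'|\leq|y\setminus y_1|+|y_1\setminus S_1'|\leq2T.
\]
The sunflower in the side with core $S_1$ avoids $S_1'$, so at most $2T$ of its members meet $y$. This proves (i).

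Since $4T\leq2^{T+1}$ and no vertex is cheap, every $y\in Y$ satisfies
\begin{equation}\label{eq:notcheap}
g(y)<2^{T+1}(1-2\eta)\leq(1-\eta)2^T(2-2\eta).
\end{equation}
If $|S_1\setminus S|\geq j$, then Claim~\ref{clm:gain} and Lemma~\ref{lem:union}, applied to $y_1$ and the cores $S,S_1$, contradict~\eqref{eq:notcheap}.

Now suppose that $\mathcal C_Y$ contains $j$ distinct cores. Together they have fewer than $j^2$ points outside $S$. So some member $y$ of the sunflower in $Y$ has a petal avoiding all of them. By (i), Claim~\ref{clm:gain} and Lemma~\ref{lem:union}, we get $g(y)\geq(1-\eta)2^T(2-2^{1-j})$. This again contradicts~\eqref{eq:notcheap}.
\end{proof}

\noindent\textbf{Move 2.} Apply the first of the following cases that holds.

\smallskip\noindent\textbf{Case (a):} Some member of $F\cap(X\cup Y)$ has a petal that meets $\Omega$.

Reveal it. There are $O(r^{T-1})$ possibilities, by Claim~\ref{clm:omega}. By~\eqref{eq:gain}, the charged mass is at least $2(1-\eta)2^T\geq8(1-\eta)(T-1)$. The exponent is $T-1$.

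\smallskip\noindent\textbf{Case (b):} $F\cap X=\emptyset$ or $F\cap Y=\emptyset$.

Delete a side that avoids $F$, so that the block is discarded. The exponent is $0$.

\smallskip\noindent\textbf{Case (c):} $T=1$, or $|\mathcal C_X|\geq2$ and $|\mathcal C_Y|\geq2$.

Reveal some $x\in F\cap X$, and then some $y\in F\cap Y$. The sets $x$ and $y$ intersect, and they can do so only in their petals. So there are $O(r^{2T-1})$ possibilities.

Every neighbor of $y$ contains a member of $\mathcal C_Y$. By Claim~\ref{clm:omega}(ii) it therefore meets $S\subseteq x$. Hence revealing $x$ does not change $\Gamma_Z(y)$ or $g(y)$.

If $T=1$, the charged mass is at least $8(1-\eta)$, by~\eqref{eq:gain}. Let $T\in\{2,3\}$. As Case (a) fails, both petals avoid $\Omega$. Claims~\ref{clm:gain} and~\ref{clm:omega}(i) and Lemma~\ref{lem:union} then give $g(x),g(y)\geq(1-\eta)\frac32\cdot2^T$. So the charged mass is at least
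\[
6(1-\eta)2^T\geq8(1-\eta)(2T-1).
\]
The exponent is $2T-1$.

\smallskip\noindent\textbf{Case (d):} $T\in\{2,3\}$ and, without loss of generality, $\mathcal C_X=\{S'\}$.

Name the whole of $F\cap Y$. Then delete $Y$ and all neighbors of $F\cap Y$.

To count the possibilities, put $R:=[n]\setminus(S\cup S'\cup\Omega)$, so that $|R|\leq r+6$. As Case (a) fails, the members of $F\cap Y$ have their petals in $R$. Let $\mathcal H$ consist of the sets $z\cap R$, where $z\in F\cap Z$ has a neighbor in $Y$. Each such $z$ avoids $S'$ and contains a member of $\mathcal C_Y$, which lies in $S\cup\Omega$. So $|z\cap R|\leq T$.

By maximality, a vertex of $Y$ with petal in $R$ belongs to $F$ exactly when its petal meets every member of $\mathcal H$. Corollary~\ref{cor:transversals} now gives $O\big(r^{4^{T-1}}\big)$ possibilities for $F\cap Y$.

Before deleting, charge the piece formed by all arcs, in both directions, between a sunflower in $X$ and a sunflower in $Y$. The event that $S$ is red and $S'$ is blue has probability $4^{T-k}$. Given this event, with probability at least $1-2\eta$ the first sunflower has a red member and the second has a blue member. The same holds with the colors interchanged. So the piece has mass at least
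\[
2(1-2\eta)4^T=8(1-2\eta)4^{T-1}.
\]

Since $\mathcal C_X=\{S'\}$, every neighbor of a vertex $x\in X$ lies in $Y$. Once $Y$ is deleted, every remaining set meets $x$, and so (C) holds. The exponent is $4^{T-1}$.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Perform Move 1 when it is available and Move 2 otherwise, until the list is empty. Every move deletes a vertex, so the procedure stops. At the end $Z$ has no edges, so the sequence of outcomes determines $F$.

By Lemma~\ref{lem:packing}, $O(N)$ moves charge a piece. The other outcomes are Move 1(a), which occurs at most twice for each block, and Move 2(b), which occurs at most once for each block. So every run has $O(N)$ moves. By (B), (C) and Lemma~\ref{lem:packing}, the exponents along a run sum to at most
\[
E:=\frac{(1+o(1))N}{8(1-2\eta)}.
\]

By (A), there is a constant $C_1\geq1$ such that, if each outcome of exponent $e$ receives the value $(C_1r^e)^{-1}$, then the values at any one move sum to at most $1$. Hence the products of the values along complete runs also sum to at most $1$. Each product is at least $C_1^{-O(N)}r^{-E}$. The initial family therefore has at most $C_1^{O(N)}r^E$ maximal independent sets. For small $\eta$ and large $k$ we have $E\leq(\frac18+\varepsilon)N$, as required.
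\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\varepsilon>0$, fix $h$ with $24(h+2)2^{-h}\leq\varepsilon$. Apply Theorem~\ref{thm:containers}, and then Theorem~\ref{thm:thin} with $K=2^h$ in each container. For large $k$ this gives
\[
\log M(n,k)\leq\varepsilon NL+\left(\frac18+\varepsilon\right)N\log r+CN,
\]
where $C$ depends only on $\varepsilon$. As $r\to\infty$, we have $L=(1+o(1))\log r$ and $C=o(\log r)$. Together with Proposition~\ref{prop:lower}, this proves the theorem.
\end{proof}

\section{Concluding remarks}

Let $H(n,k)$ be the bipartite graph with two copies of $\binom{[n]}{k}$ as its parts and with disjoint sets adjacent. Its maximal independent sets are the maximal cross-intersecting pairs. For $n>2k$ it is the inclusion graph between layers $k$ and $n-k$ of the Boolean lattice, and $n=2k+1$ is the case studied in~\cite{BCG}. Our results give the order of magnitude for any two complementary layers.

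\begin{prop}
For all $n\geq2k\geq2$, we have $\log\mis(H(n,k))=\Theta\big(\binom{2k}{k}\log(n-2k+2)\big)$.
\end{prop}

\begin{proof}
Each maximal intersecting family $F$ gives the maximal independent set $(F,F)$. For the upper bound, add the point $n+1$ to the sets in one part and $n+2$ to those in the other. This embeds $H(n,k)$ as an induced subgraph of $KG(n+2,k+1)$. Passing to an induced subgraph does not increase the number of maximal independent sets. Now apply Theorem~\ref{thm:order}.
\end{proof}

When $r=n-2k\geq2$ is fixed and $k\to\infty$, we have determined $\log M(n,k)$ only up to a constant factor. The ratio $\log M(n,k)/\binom{2k}{k}$ tends to $1/2$ for $r\leq1$, while Proposition~\ref{prop:lower} keeps it above $1/2$ for $r\geq15$. It would be interesting to find its limit, if there is one, for each $r$. We also do not know an analogue of Theorem~\ref{thm:order} for $t$-intersecting families that is uniform in $n$, $k$ and $t$.

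\begin{thebibliography}{99}
\itemsep0em

\bibitem{BCG} J.~Balogh, C.~Chen, and R.~I. Garcia. Maximal independent sets in the middle two layers of the Boolean lattice. arXiv preprint, 2025.

\bibitem{BDDLS} J.~Balogh, S.~Das, M.~Delcourt, H.~Liu, and M.~Sharifzadeh. Intersecting families of discrete structures are typically trivial. \emph{J. Combin. Theory Ser. A}, 132, 2015.

\bibitem{BDLST} J.~Balogh, S.~Das, H.~Liu, M.~Sharifzadeh, and T.~Tran. Structure and supersaturation for intersecting families. \emph{Electron. J. Combin.}, 26(2), 2019.

\bibitem{BGLW} J.~Balogh, R.~I. Garcia, L.~Li, and A.~Zs. Wagner. Intersecting families of sets are typically trivial. \emph{J. Combin. Theory Ser. B}, 164, 2024.

\bibitem{Bol} B.~Bollob\'as. On generalized graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 16, 1965.

\bibitem{CHS} J.~Chiarelli, P.~Hatami, and M.~Saks. An asymptotically tight bound on the number of relevant variables in a bounded degree Boolean function. \emph{Combinatorica}, 40, 2020.

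\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on $3$-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}. North-Holland, 1975.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35, 1960.

\bibitem{Fra} P.~Frankl. An extremal problem for two families of sets. \emph{European J. Combin.}, 3, 1982.

\bibitem{FK} P.~Frankl and A.~Kupavskii. Counting intersecting and pairs of cross-intersecting families. \emph{Combin. Probab. Comput.}, 27, 2018.

\bibitem{HT} M.~Hujter and Zs. Tuza. The number of maximal independent sets in triangle-free graphs. \emph{SIAM J. Discrete Math.}, 6, 1993.

\bibitem{IK} L.~Ilinca and J.~Kahn. Counting maximal antichains and independent sets. \emph{Order}, 30, 2013.

\bibitem{KP} J.~Kahn and J.~Park. The number of maximal independent sets in the Hamming cube. \emph{Combinatorica}, 42, 2022.

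\bibitem{Kal} G.~Kalai. Intersection patterns of convex sets. \emph{Israel J. Math.}, 48, 1984.

\bibitem{Kat} G.~O.~H. Katona. Solution of a problem of A.~Ehrenfeucht and J.~Mycielski. \emph{J. Combin. Theory Ser. A}, 17, 1974.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without $4$-cycles. \emph{Discrete Math.}, 41, 1982.

\bibitem{Li} L.~Li. Typical intersecting families at $n=2k+1$ and $n=2k+2$. arXiv:2610.02119.

\bibitem{Lov} L.~Lov\'asz. \emph{Combinatorial Problems and Exercises}. American Mathematical Society, 2007.

\bibitem{NP} Z.~L. Nagy and B.~Patk\'os. On the number of maximal intersecting $k$-uniform families and further applications of Tuza's set pair method. \emph{Electron. J. Combin.}, 22(1), 2015.

\bibitem{Tuza85} Zs. Tuza. Critical hypergraphs and intersecting set-pair systems. \emph{J. Combin. Theory Ser. B}, 39, 1985.

\bibitem{Tuza87} Zs. Tuza. Inequalities for two set systems with prescribed intersections. \emph{Graphs Combin.}, 3, 1987.

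\bibitem{Wel} J.~Wellens. Relationships between the number of inputs and other complexity measures of Boolean functions. \emph{Discrete Analysis}, 2022.

\bibitem{Yang} J.~Yang. Intersecting families of sets are usually trivial for $n\geq2k+3$. arXiv:2608.00861.

\end{thebibliography}

\end{document}
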